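\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dO}{{\partial\Omega}}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Quantitative representation formulas for small perturbations of the boundary conditions of an elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnetier, Dapogny and Vogelius found the leading term of the change in a voltage potential when Dirichlet and Neumann conditions are exchanged on an arbitrary small set. Their formulas, like the recent extension to Robin conditions, hold along a subsequence, in dimensions $2$ and $3$, for smooth data, and away from the Dirichlet--Neumann interface. We first prove a representation formula free of all these restrictions. It holds in Lipschitz domains of any dimension, for bounded measurable conductivities, and its remainder is of power type, uniformly over all background and perturbed conditions of Dirichlet, Neumann or Robin type. We then return to the original setting, identify the limiting measures through free-space problems, and obtain the optimal order of the remainder in every dimension, uniformly in the set and in the Robin coefficient.
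\end{abstract}
\maketitle
\tableofcontents

\section{General setting of the problem}

\noindent Seen from inside a conductor, a small defect acts like a weak distribution of poles or dipoles. Formulas that make this precise are used to detect defects and to compute topological derivatives. For interior inclusions of arbitrary shape, their general form was found by Capdeboscq and Vogelius \cite{CV}. This article deals with defects in the boundary condition.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded, connected Lipschitz domain. Let $A$ be a measurable, symmetric matrix field with $\alpha|\xi|^2\le A\xi\cdot\xi\le\beta|\xi|^2$, where $\alpha>0$, and set $L=-\dv(A\nabla\,\cdot\,)$. We consider the problem
\begin{equation}\label{eq.pb}
Lu=f\ \text{ in }\Omega,\qquad A\nabla u\cdot n+ku=0\ \text{ on }\dO .
\end{equation}
The admittance $k$ varies along $\dO$ and takes values in $[0,\infty]$; it may even be a measure. The values $0$ and $\infty$ give the Neumann and Dirichlet conditions. We compare the potential $u$ with the potential $u_0$ of a background admittance $k_0$, whose fundamental solution is denoted by $N(x,y)$.

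We speak of the \emph{smooth setting} when $\Omega$ is smooth, $A=\gamma\,\mathrm{Id}$ with $\gamma\in C^\infty(\overline\Omega)$, and the background condition is Dirichlet on $\Gamma_D$ and Neumann on $\Gamma_N$. Here $\Gamma_D,\Gamma_N$ are disjoint, non-empty, open Lipschitz subsets of $\dO$ whose closures cover $\dO$. In this setting, let $d=2$ or $3$, and let $\omega_\e$ be open Lipschitz subsets of $\dO$ that stay at a fixed distance from the interface $\Sigma=\overline{\Gamma_D}\cap\overline{\Gamma_N}$. The main results of Bonnetier, Dapogny and Vogelius \cite[Theorems 3.1 and 4.1 and their corollaries]{BDV} state that, along a subsequence and for some non-negative measure $\mu$,
\begin{equation}\label{eq.bdv1}
u_\e(x)=u_0(x)-\capa(\omega_\e)\int_\dO\gamma\,u_0\,N(x,\cdot)\d\mu+o(\capa(\omega_\e))
\end{equation}
if a Dirichlet condition is imposed on $\omega_\e\subset\Gamma_N$, and
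\begin{equation}\label{eq.bdv2}
u_\e(x)=u_0(x)+e(\omega_\e)\int_\dO\gamma\,\partial_nu_0\,\partial_nN(x,\cdot)\d\mu+o(e(\omega_\e))
\end{equation}
if a Neumann condition is imposed on $\omega_\e\subset\Gamma_D$. Here $\capa$ is the $H^1(\R^d)$ capacity. The ``Neumann capacity'' $e(\omega)$ is the largest squared $H^1(\R^d\setminus\overline\omega)$ norm of a solution to $-\Delta z+z=0$ with $\partial_nz=\pm1$ on each component of $\omega$.

The closest later work is that of Bonnetier, Dapogny and Moskalenko \cite{BDM}. They obtain formulas of the same kind for a Robin condition with an arbitrary constant admittance $k_\e$ on $\omega_\e$, again in the smooth setting, for $d\le3$, and away from $\Sigma$. First-order expansions of eigenvalues under vanishing Dirichlet or Neumann regions are proved in \cite{FNO1,FNO2}. More detailed expansions are known for the narrow escape problem with finitely many windows shrinking to points; see \cite{SSH,AKKL} and the recent papers \cite{CLNSV,LBGHW}.

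We improve \eqref{eq.bdv1}, \eqref{eq.bdv2} and their Robin versions in two directions. The first is generality. Theorem \ref{th.main} states that
$$u(x)=u_0(x)+\int_\dO\widehat f(y)\,M(x,y)\d\mu_k(y)+O(E^{1+\theta}),\qquad\widehat f(y)=\int_\Omega f(x)M(x,y)\d x .$$
Here $M$ is the Martin kernel of the background problem, $E$ is the change in power consumption for one reference source, and $\mu_k$ is an explicit measure of total variation at most $2E$. Neither $\theta>0$ nor the implied constant depends on $k_0$ or $k$. No smoothness is needed, and no subsequence is extracted. The perturbation may sit on $\Sigma$ or at a corner, and it may raise the admittance in some places while lowering it in others.

The second direction is precision. In the smooth setting and away from $\Sigma$, Theorems \ref{th.N} and \ref{th.D} express the leading terms through free-space problems. They show that the measure $\mu$ in \eqref{eq.bdv1} and \eqref{eq.bdv2} has mass exactly $\frac12$ and does not depend on the partition of $\dO$. For every set and every admittance, the remainders are $O(\rho_d(\capa))$ and $O(e^{1+1/d})$ respectively, where
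\begin{equation}\label{eq.rho}
\rho_2(t)=t^2,\qquad\rho_3(t)=t^2\log(1/t),\qquad\rho_d(t)=t^{1+\frac1{d-2}}\quad(d\ge4).
\end{equation}
Theorem \ref{th.opt} shows that none of these orders can be improved.

Section \ref{sec.prel} collects the tools. Section \ref{sec.gen} proves the general formula. Sections \ref{sec.N} and \ref{sec.D} prove the sharp formulas, and Section \ref{sec.opt} tests them on surfacic balls. Section \ref{sec.concl} lists what remains open. The appendix proves the boundary Harnack principle that we use.

\section{Preliminary material}\label{sec.prel}

\noindent We first give a meaning to \eqref{eq.pb}. We then introduce the Martin kernel, and the boundary operators needed in the smooth setting.

\subsection{Admittances and their potentials}

A function $v\in H^1(\Omega)$ is identified with the quasi-continuous representative of an extension to $\R^d$. Its values on $\dO$ are determined by its trace quasi-everywhere (q.e.), that is, up to a set of zero capacity. We use three standard facts; see \cite{AH,HP}.
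\begin{itemize}
\item A convergent sequence in $H^1(\Omega)$ has a subsequence converging q.e.
\item If $O\subset\R^d$ is open and $v\ge0$ a.e.\ in $O\cap\Omega$, then $v\ge0$ q.e.\ on $O\cap\dO$.
\item A continuous, non-negative linear form on $H^1(\Omega)$ that vanishes on $H^1_0(\Omega)$ is integration against a finite measure on $\dO$ that does not charge sets of zero capacity.
\end{itemize}
The description of boundary conditions by measures comes from \cite{DM,AW}.

\begin{definition}
An admittance is a non-zero Borel measure $k$ on $\dO$, with values in $[0,\infty]$, that vanishes on sets of zero capacity.
\end{definition}

A Robin condition with coefficient $m\ge0$ corresponds to $k=m\d s$. A Dirichlet condition on a Borel set $F$ corresponds to the measure $\infty_F$, which is infinite on the sets that meet $F$ in positive capacity and zero on the others. In the smooth setting, $k_0=\infty_{\Gamma_D}$. Put
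$$a(u,v)=\int_\Omega A\nabla u\cdot\nabla v\d x,\qquad a_k(u,v)=a(u,v)+\int_\dO uv\d k,\qquad V_k=H^1(\Omega)\cap L^2(k).$$
By Rellich's theorem and Fatou's lemma, $a_k$ controls the $H^1$ norm and makes $V_k$ a Hilbert space. For $f\in L^2(\Omega)$, the solution $u=G_kf\in V_k$ to \eqref{eq.pb} is defined by $a_k(u,v)=\int_\Omega fv$ for all $v\in V_k$. The operator $G_k$ is symmetric. For $u\in H^1(\Omega)$ with $Lu\in L^2(\Omega)$, the outgoing current $-A\nabla u\cdot n$ is the linear form
$$\sigma_u(\phi)=\int_\Omega\phi\,Lu\d x-a(u,\phi),\qquad\phi\in H^1(\Omega).$$

\begin{lemma}\label{lem.basic}
Let $u=G_kf$.
\begin{enumerate}[(i)]
\item For $0\le\phi\in H^1(\Omega)$, one has $a(u^+,\phi)+\int u^+\phi\d k\le\int_{\{u>0\}}f\phi\d x$.
\item $\sigma_u$ is a finite signed measure, and $v\sigma_u=uv\,k$ for all $v\in V_k$. If $f\ge0$, then $u\ge0$ and $\sigma_u\ge u\,k$.
\item If $f\ge0$, $k\le k'$ and $u'=G_{k'}f$, then $u'\le u$ and $a(u-u',u-u')\le\int_\Omega f(u-u')$.
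\end{enumerate}
\end{lemma}

\begin{proof}
(i) Test the equation with $\phi_t=\min(\phi,u^+/t)\in V_k$. We have $a(u,\phi_t)\ge\int_{\{u^+>t\phi\}}A\nabla u\cdot\nabla\phi$, and $\phi_t\uparrow\phi1_{\{u>0\}}$ as $t\downarrow0$. The claim follows by dominated and monotone convergence.

(ii) If $f\ge0$, testing with $u^-$ gives $u\ge0$. Then (i) reads $\sigma_u(\phi)\ge\int u\phi\d k\ge0$ for $\phi\ge0$. For general $f$, split $f=f^+-f^-$. If $v\in V_k$ and $\psi$ is Lipschitz, then $\psi v\in V_k$, so $\sigma_u(\psi v)=\int\psi uv\d k$.

(iii) The function $\phi=(u'-u)^+\le u'$ lies in $V_{k'}\subset V_k$. Since $0=a_{k'}(u',\phi)-a_k(u,\phi)\ge a_k(\phi,\phi)$, it vanishes. Finally, $a_k(u-u',u-u')=\int fu-2\int fu'+a_k(u',u')$ and $a_k(u',u')\le\int fu'$.
\end{proof}

\subsection{The fundamental solution and the Martin kernel}

The space $V_{k_0}$ is the $a_{k_0}$-orthogonal sum of $H^1_0(\Omega)$ and $\{v\in V_{k_0}:Lv=0\}$. Hence $G_{k_0}$ has a kernel $N(x,y)$, the sum of the Dirichlet Green function \cite{LSW} and the reproducing kernel of the second space. It is symmetric and positive, and off the diagonal it solves the homogeneous equation in each variable.

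We fix a reference source $0\le f_0\in C_c^\infty(\Omega)$ with $\int f_0=1$, and set
$$h=G_{k_0}f_0>0,\qquad\|f\|_*=\sup\Big\{\int_\Omega|f|v\ :\ 0\le v\in H^1_{\rm loc}(\Omega),\ Lv=0,\ \int_\Omega f_0v=1\Big\}.$$
Thus $\|f_0\|_*=1$. By Harnack's inequality, $\|f\|_*\le C_Q\|f\|_{L^1}$ if $f$ is supported in a compact set $Q\subset\Omega$. In the smooth setting, every non-negative solution is the Poisson integral of a measure. The Poisson kernel satisfies $\int P(x,y)\d x\le C$ and, by Hopf's lemma, $\int f_0(x)P(x,y)\d x\ge c>0$. Hence, in that setting,
\begin{equation}\label{eq.smoothstar}
\|f\|_*\le C\|f\|_{L^\infty},\qquad\int_\dO v\d s\le C\int_\Omega f_0v\d x\quad\text{if }0\le v\in H^1(\Omega),\ Lv=0 .
\end{equation}

The next result is a boundary Harnack principle whose constants do not depend on the boundary condition. Its proof is postponed to Appendix \ref{app}.

\begin{proposition}\label{prop.bhp}
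For every $y\in\dO$, the limit
$$M(x,y)=\lim_{\Omega\ni y'\to y}\frac{N(x,y')}{h(y')}$$
exists locally uniformly in $x\in\Omega$. There is $\nu\in(0,1)$, depending only on $\Omega$ and $\beta/\alpha$, such that $\|M(x,\cdot)\|_{C^\nu(\dO)}\le C$ for $x$ in any compact set $Q\subset\Omega$. The constant $C$ depends only on $\Omega,\alpha,\beta,f_0,Q$.
\end{proposition}

Each $M(\cdot,y)$ is a positive solution with $\int f_0M(\cdot,y)=1$. So the function $\widehat f(y)=\int_\Omega f(x)M(x,y)\d x$ satisfies $|\widehat f|\le\|f\|_*$.

\begin{lemma}\label{lem.factor}
Let $g\in L^2(\Omega)$ have compact support and let $v=G_{k_0}g$. Then $v=\widehat g\,h$ q.e.\ on $\dO$, and $\sigma_v=\widehat g\,\sigma_h$.
\end{lemma}

\begin{proof}
Let $y\in\dO$ and $\delta>0$. By Proposition \ref{prop.bhp}, $v/h$ tends to $\widehat g(y)$ at $y$. So $y$ has a neighborhood $O$, disjoint from the supports of $g$ and $f_0$, such that both functions $\delta h\pm(v-\widehat g(y)h)$ are non-negative in $O\cap\Omega$, and $|\widehat g-\widehat g(y)|\le\delta$ on $O\cap\dO$. The boundary values of these two functions are non-negative on $O\cap\dO$, and so are their currents, by Lemma \ref{lem.basic}(i). Therefore $|v-\widehat gh|\le2\delta h$ and $|\sigma_v-\widehat g\sigma_h|\le2\delta\sigma_h$ on $O\cap\dO$. Cover $\dO$ by finitely many such sets and let $\delta\to0$.
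\end{proof}

\subsection{Dirichlet-to-Neumann operators in the smooth setting}

Let $\Lambda$ be the Dirichlet-to-Neumann operator of $L$. Let $\Lambda_i,\Lambda_e$ be those of $1-\Delta$ in $\Omega$ and in $\R^d\setminus\overline\Omega$. The quadratic form of each is the least energy of an extension of the boundary datum. They are classical pseudo-differential operators of order $1$ on $\dO$, with principal symbols $\gamma|\xi|$, $|\xi|$ and $|\xi|$; see \cite[Chapter 7]{Ta}. The operators
$$S=\Lambda_i+\Lambda_e,\qquad T=(\Lambda_i^{-1}+\Lambda_e^{-1})^{-1}$$
are thus symmetric and coercive on $H^{1/2}(\dO)$, with principal symbols $2|\xi|$ and $|\xi|/2$. The number $\langle S\phi,\phi\rangle$ is the least squared $H^1(\R^d)$ norm of a function with trace $\phi$. The number $\langle T\phi,\phi\rangle$ is the least squared $H^1(\R^d\setminus\dO)$ norm of a function with jump $\phi$.

\begin{lemma}\label{lem.comm}
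For $\psi$ in a bounded subset of $C^\infty(\dO)$ and $\phi_1,\phi_2\in H^{1/2}(\dO)$,
$$\big|\langle\Lambda\phi_1,\psi\phi_2\rangle-\tfrac12\langle S\phi_2,\gamma\psi\phi_1\rangle\big|+\big|\langle\Lambda\phi_1,\psi\phi_2\rangle-2\langle T\phi_2,\gamma\psi\phi_1\rangle\big|\le C\|\phi_1\|_{L^2(\dO)}\|\phi_2\|_{L^2(\dO)}.$$
\end{lemma}

\begin{proof}
The symbols of order $1$ cancel in $\psi\Lambda-\frac12S\gamma\psi$ and in $\psi\Lambda-2T\gamma\psi$. These operators have order $0$, so they are bounded on $L^2(\dO)$, with norms controlled by finitely many derivatives of $\psi$.
\end{proof}

\section{Perturbing an arbitrary boundary condition}\label{sec.gen}

\noindent In this section $\Omega$ is Lipschitz and $A$ is measurable. Let $k_0,k,k_1,k_2$ be admittances with
$$k_1\le k_0\le k_2,\qquad k_1\le k\le k_2 .$$
The size of the perturbation is measured by
\begin{equation}\label{eq.E}
E=\int_\Omega f_0\,(G_{k_1}f_0-G_{k_2}f_0)\d x\ge0 .
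\end{equation}
We call the perturbation \emph{one-sided} if $k\ge k_0$ or $k\le k_0$, and we then take $\{k_1,k_2\}=\{k_0,k\}$. In general, $E$ is the sum of the sizes of the one-sided perturbations $k_1$ and $k_2$ of $k_0$.

For linear combinations $u,v$ of potentials, possibly with different admittances, we define the finite measure
$$W[u,v]=u\,\sigma_v-v\,\sigma_u .$$
By the definition of $\sigma$ and the symmetry of $A$, every Lipschitz function $\psi$ on $\overline\Omega$ satisfies
\begin{equation}\label{eq.green}
\int_\dO\psi\d W[u,v]=\int_\Omega\psi\,(uLv-vLu)\d x+\int_\Omega A\nabla\psi\cdot(v\nabla u-u\nabla v)\d x .
\end{equation}
By Lemma \ref{lem.basic}(ii), $W[u,v]=0$ when $u$ and $v$ are potentials for the same admittance. The measure in our formula is
\begin{equation}\label{eq.mu}
\mu_k=W[h_k,h],\qquad\text{where }h_k=G_kf_0 .
\end{equation}

\subsection{Some preliminary estimates}

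\begin{lemma}\label{lem.est}
Assume $E\le1$. Let $0\le f\in L^2(\Omega)$ with $\|f\|_*\le1$, and set $u=G_kf$, $u_0=G_{k_0}f$, $r=u-u_0$. Then
\begin{equation}\label{eq.mass}
|W[u,h]|(\dO)\le2E,
\end{equation}
\begin{equation}\label{eq.H1L2}
\|r\|_{H^1(\Omega)}\le CE^{1/2},\qquad\|r\|_{L^2(\Omega)}\le CE^{1/2+\tau}.
\end{equation}
Here $\tau>0$ depends only on $\Omega$ and $\beta/\alpha$, and $C$ only on $\Omega,\alpha,\beta,f_0$.
\end{lemma}

\begin{proof}
Put $u_i=G_{k_i}f$ and $\bar r=u_1-u_2$. By Lemma \ref{lem.basic}(iii), $u$ and $u_0$ lie between $u_2$ and $u_1$, so $|r|\le\bar r$. Both $\bar r$ and $G_{k_1}f_0-G_{k_2}f_0$ are non-negative solutions of the homogeneous equation. Using $\|f\|_*\le1$ twice, and symmetry, we get
\begin{equation}\label{eq.rbar}
\int_\Omega f\bar r\le\int_\Omega f_0\bar r=\int_\Omega f\,(G_{k_1}f_0-G_{k_2}f_0)\le E .
\end{equation}

\noindent\emph{Proof of \eqref{eq.mass}.} Since $h\in V_{k_1}$, Lemma \ref{lem.basic}(ii) gives $h\sigma_{u_1}=hu_1k_1$. It also gives $\sigma_h\ge hk_1$ and $\sigma_u\ge uk_1$. Therefore
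$$W[u_1,h]=u_1\sigma_h-hu_1k_1\ge0,\qquad W[u_1-u,h]=(u_1-u)\sigma_h-hu_1k_1+h\sigma_u\ge0 .$$
By \eqref{eq.green} with $\psi=1$ and the identity $\int fh=\int f_0u_0$, the masses of these measures are $\int f_0(u_1-u_0)$ and $\int f_0(u_1-u)$. Each is at most $E$ by \eqref{eq.rbar}, and $W[u,h]$ is the difference of the two measures.

\smallskip\noindent\emph{Proof of \eqref{eq.H1L2}.} Write $r=(u-u_2)-(u_0-u_2)$. Lemma \ref{lem.basic}(iii) and \eqref{eq.rbar} give $a(r,r)\le4E$. Since $|\int f_0r|\le E\le1$, Poincar\'e's inequality gives the $H^1$ bound.

In a Lipschitz domain, a point at distance $\delta$ from $\dO$ is joined to $\supp f_0$ by a Harnack chain of $O(1+|\log\delta|)$ balls. So \eqref{eq.rbar} implies $\bar r(x)\le CE\dist(x,\dO)^{-b}$, with $b>0$ depending only on $\Omega$ and $\beta/\alpha$. The trace inequality on translates of the local boundary graphs bounds the integral of $r^2$ over $\{\dist(\cdot,\dO)<\delta\}$ by $C\delta\|r\|_{H^1}^2$. Hence
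$$\|r\|^2_{L^2(\Omega)}\le C\big(\delta E+E^2\delta^{-2b}\big),\qquad0<\delta\le1 .$$
The choice $\delta=E^{1/(2b+1)}$ gives the claim, with $\tau=1/(4b+2)$.
\end{proof}

\subsection{The representation formula}

\begin{theorem}\label{th.main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $A$ be measurable and symmetric, with ellipticity constants $\alpha,\beta$. There is $\theta>0$, depending only on $\Omega$ and $\beta/\alpha$, with the following property. Let $k_1\le k_0,k\le k_2$ be admittances with $E\le1$. Then $|\mu_k|(\dO)\le2E$. Moreover, for every $f\in L^2(\Omega)$ with $\|f\|_*<\infty$ and every compact set $Q\subset\Omega$, the potentials $u=G_kf$ and $u_0=G_{k_0}f$ satisfy
\begin{equation}\label{eq.main}
\sup_{x\in Q}\Big|(u-u_0)(x)-\int_\dO\widehat f(y)\,M(x,y)\d\mu_k(y)\Big|\le C\|f\|_*\,E^{1+\theta}.
\end{equation}
The constant $C$ depends only on $\Omega,\alpha,\beta,f_0$ and $Q$.
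\end{theorem}

\begin{proof}
The bound on $\mu_k$ is \eqref{eq.mass} with $f=f_0$. If $E=0$, Lemma \ref{lem.est} shows that both terms in \eqref{eq.main} vanish, so let $E>0$. By linearity we may assume $f\ge0$ and $\|f\|_*\le1$. Until Step 3 we also assume that $f$ has compact support. Set $r=u-u_0$ and $w=h_k-h$. Let $g\in L^2(\Omega)$ be supported in a fixed compact neighborhood of $Q$, with $\|g\|_{L^1}\le1$.

\smallskip\noindent\emph{Step 1. We derive an exact identity.} Let $v_0=G_{k_0}g$. Lemma \ref{lem.factor} gives
$$W[u,v_0]=\widehat g\,W[u,h],\qquad W[h_k,u_0]=\widehat f\,\mu_k .$$
Since $W[u,h_k]=W[u_0,h]=0$, bilinearity and antisymmetry give
\begin{equation}\label{eq.Wrw}
W[r,w]=-W[u,h]-W[u_0,h_k]=\widehat f\,\mu_k-W[u,h].
\end{equation}
By \eqref{eq.green}, the total mass of $W[u,v_0]$ is $\int(gu-fv_0)=\int gr$. Consequently
\begin{equation}\label{eq.exact}
\int_\Omega gr\d x=\int_\dO\widehat f\,\widehat g\d\mu_k-\int_\dO\widehat g\d W[r,w].
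\end{equation}

\noindent\emph{Step 2. We estimate the last term.} By \eqref{eq.Wrw}, \eqref{eq.mass} and $|\widehat f|\le1$, the total variation of $W[r,w]$ is at most $4E$. On the other hand, $Lr=Lw=0$, and \eqref{eq.H1L2} applies to both $r$ and $w$. So \eqref{eq.green} gives
$$\Big|\int_\dO\psi\d W[r,w]\Big|\le CE^{1+\tau}\|\nabla\psi\|_{L^\infty}$$
for Lipschitz $\psi$. This is a form of the compensated compactness argument of \cite{CV,BDV}. By Proposition \ref{prop.bhp}, $\|\widehat g\|_{C^\nu}\le C$. Extend $\widehat g$ to a $C^\nu$ function on $\R^d$ and mollify it at scale $\delta$. This produces $\psi$ with $|\psi-\widehat g|\le C\delta^\nu$ and $|\nabla\psi|\le C\delta^{\nu-1}$. With $\delta=E^\tau$ and $\theta=\nu\tau$, we obtain
\begin{equation}\label{eq.weak}
\Big|\int_\Omega gr\d x-\int_\dO\widehat f\,\widehat g\d\mu_k\Big|\le C\big(E\delta^\nu+E^{1+\tau}\delta^{\nu-1}\big)\le CE^{1+\theta}.
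\end{equation}

\noindent\emph{Step 3. We pass to the limit in $f$ and $g$.} For general $f$, apply \eqref{eq.weak} to $f_n=f1_{\{\dist(\cdot,\dO)>1/n\}}$. The potentials converge in $H^1(\Omega)$, and $\widehat{f_n}\uparrow\widehat f\le1$. Hence \eqref{eq.weak} holds for $f$. Now let $g$ be an approximation of the Dirac mass at $x\in Q$. The function $r$ is continuous in $\Omega$, and $\widehat g\to M(x,\cdot)$ pointwise and boundedly. This proves \eqref{eq.main}.
\end{proof}

\subsection{Properties of the measure $\mu_k$ and of the size $E$}

\begin{proposition}\label{prop.mu}
\begin{enumerate}[(i)]
\item $\mu_k$ vanishes on every open subset of $\dO$ on which $k=k_0$.
\item If $k\le k_0$, then $\mu_k$ is a non-negative measure of mass $E$. If $k\ge k_0$, the same holds for $-\mu_k$.
\item Let $k=k_0+\ell$, where $\ell$ is an admittance. For every $p\in H^1(\Omega)$ with $0\le p\le1$,
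$$E\le C\Big(\|p\|^2_{H^1(\Omega)}+\int_\dO(1-p)^2\d\ell\Big),$$
with $C$ independent of $\ell$ and $p$. In particular, $E\le C\capa(\omega)$ if $\ell$ is carried by a Borel set $\omega$.
\item In the smooth setting, let $\omega_\e$ be any open Lipschitz subsets of $\Gamma_D$ with $e(\omega_\e)\to0$. Then the sizes $E_\e$ of the perturbations $k_\e=\infty_{\Gamma_D\setminus\overline{\omega_\e}}$ tend to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\psi$ be Lipschitz, with trace supported in that open set. Then $\psi h_k\in V_{k_0}$ and $\psi h\in V_k$. So $\int\psi\d\mu_k=\int\psi hh_k\d k_0-\int\psi hh_k\d k=0$.

(ii) Take $f=f_0$ in the proof of \eqref{eq.mass}. If $k_1=k$, then $W[u_1,h]=\mu_k$. If $k_1=k_0$, then $W[u_1-u,h]=-\mu_k$. The signs and masses were computed there.

(iii) The function $h$ is bounded, by the truncation method of \cite{St}. If the right-hand side is finite, then $\phi=h(1-p)\in V_k$. The inequality $\int f_0h_k\ge2\int f_0\phi-a_k(\phi,\phi)$ gives $E\le a_{k_0}(hp,hp)+\int\phi^2\d\ell$. Testing the equation for $h$ with $hp^2$ gives $a_{k_0}(hp,hp)=\int f_0hp^2+\int h^2A\nabla p\cdot\nabla p$. For the last claim, let $p$ be the capacitary potential of $\omega$.

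(iv) Let $\eta$ be smooth, with non-zero trace supported in $\Gamma_D$, and let $v\in V_{k_\e}$. The extension of $|\eta v|$ by zero lies in $H^1(\R^d\setminus\overline{\omega_\e})$. Using it as a test function in the problem defining $e(\omega_\e)$, with all signs positive, gives
$$\|\eta v\|_{L^1(\dO)}\le C_\eta\,e(\omega_\e)^{1/2}\|v\|_{H^1(\Omega)}.$$
Since $\|v\|_{H^1}\le C(\|\nabla v\|_{L^2}+\|\eta v\|_{L^1(\dO)})$, the functions $h_{k_\e}$ are bounded in $H^1(\Omega)$ for small $\e$. Any weak limit vanishes on $\Gamma_D$, because $\eta$ is arbitrary, and satisfies the variational equation for $h$. Hence $h_{k_\e}\rightharpoonup h$ and $E_\e\to0$.
\end{proof}

By (iii) and (iv), the smallness hypotheses of \cite{BDV} imply $E_\e\to0$ even when $\omega_\e$ touches $\Sigma$. The next statement follows from Theorem \ref{th.main}, Propositions \ref{prop.bhp} and \ref{prop.mu}, and the weak compactness of bounded sets of measures.

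\begin{corollary}\label{cor.gen}
Fix $k_0$ and a compactly supported $f\in L^2(\Omega)$. Consider perturbations $k_\e$ of sizes $0<E_\e\to0$. Along a subsequence, $\mu_{k_\e}/E_\e$ has a weak limit $\mu_*$, and locally uniformly in $\Omega$,
$$(u_\e-u_0)(x)=E_\e\int_\dO\widehat f\,M(x,\cdot)\d\mu_*+o(E_\e).$$
For one-sided perturbations, $\mu_*$ or $-\mu_*$ is a probability measure. If $k_\e=k_0$ outside the ball of radius $\e$ about any given point $y_0\in\dO$, then the whole family satisfies
$$(u_\e-u_0)(x)=\mu_{k_\e}(\dO)\,\widehat f(y_0)M(x,y_0)+O\big(E_\e(E_\e^\theta+\e^\nu)\big).$$
\end{corollary}

\begin{remark}
In the smooth setting, Theorem \ref{th.main} covers all bounded $f$, by \eqref{eq.smoothstar}. There, $\widehat fM(x,\cdot)$ equals $u_0N(x,\cdot)/h^2$ on $\Gamma_N$ and $\partial_nu_0\,\partial_nN(x,\cdot)/(\partial_nh)^2$ on $\Gamma_D$. So the poles of \eqref{eq.bdv1} and the dipoles of \eqref{eq.bdv2} come from a single kernel $M$, which is H\"older continuous across $\Sigma$. Formula \eqref{eq.main} is an analogue, for boundary conditions, of Hadamard's formula for the variation of a Green function with the domain.
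\end{remark}

\section{A sharp formula for perturbations of the Neumann region}\label{sec.N}

\noindent From here until the appendix we work in the smooth setting, with any $d\ge2$. Fix a compact set $K\subset\Gamma_N$ and a smooth function $\eta$ that equals $1$ near $K$ and whose trace is supported in $\Gamma_N$. Let $k=k_0+\ell$, where $\ell$ is an admittance carried by $K$. Constants do not depend on $\ell$. Define
\begin{equation}\label{eq.capl}
\capa(\ell)=\min_{v\in H^1(\R^d)}\Big\{\|v\|^2_{H^1(\R^d)}+2\int_K(1-v)^2\gamma^{-1}\d\ell\Big\}.
\end{equation}
Let $p$ be the minimizer and $\lambda=(1-\Delta)p$, a distribution supported in $K$. By truncation, $0\le p\le1$. Comparing $p$ with $\min(p+t\phi,1)$ for $\phi\ge0$ and $t\downarrow0$ shows that $\lambda$ is a non-negative measure. The Euler--Lagrange equation is
\begin{equation}\label{eq.ELp}
\int_K\phi\d\lambda=\langle Sp,\phi\rangle=2\int_K(1-p)\phi\,\gamma^{-1}\d\ell,\qquad\phi\in H^{1/2}(\dO)\cap L^2(\ell).
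\end{equation}
Taking $\phi=\eta-p$ gives $\lambda(K)=\capa(\ell)$. When $\ell=\infty_\omega$, we have $\capa(\ell)=\capa(\omega)$, and $\lambda$ is the equilibrium measure of $\omega$ in $\R^d$.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem.N}
Let $0\le f\le1$, $u=G_kf$, $r=u-u_0$ and $c=\capa(\ell)\le\frac12$. Then $r(x)=\langle\Lambda r,\eta N(x,\cdot)\rangle$ for $x\in\Omega$, and
$$\|r\|^2_{L^2(\dO)}+\|p\|^2_{L^2(\dO)}\le C\rho_d(c).$$
\end{lemma}

\begin{proof}
The measure $\sigma_u\ge0$ vanishes on $\Gamma_N\setminus K$; let $\sigma$ be its restriction to $K$. For $\phi\in V_{k_0}$, the function $(1-\eta)\phi$ is a test function for both $u$ and $u_0$. Hence
\begin{equation}\label{eq.rsigma}
a(r,\phi)=a(r,\eta\phi)=-\int_K\phi\d\sigma .
\end{equation}
Taking $\phi=G_{k_0}g$ with $g\in C_c^\infty(\Omega)$ gives $r(x)=-\int_KN(x,\cdot)\d\sigma$. By \eqref{eq.rsigma} again, this is the first claim.

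By Hopf's lemma, $h$ is bounded below on $K$. Using \eqref{eq.rsigma} with $\phi=h$, then \eqref{eq.smoothstar} and Proposition \ref{prop.mu}(iii), we find
$$\sigma(K)\le C\int_Kh\d\sigma=C\int_\Omega f(h-h_k)\le CE\le Cc .$$
Let $v$ be either $-r$ or $p$. Then $0\le v\le C$, since $0\le u\le u_0\le C$. Test \eqref{eq.rsigma}, or $(1-\Delta)p=\lambda$, with $\min(v,t)$. This gives $\|\min(v,t)\|^2_{H^1(\Omega)}\le Cct$, as in \cite{St}. The trace maps $H^1(\Omega)$ into $L^{2q}(\dO)$, where $q=\frac{d-1}{d-2}$ if $d\ge3$, and we take $q=3$ if $d=2$. So the set $\{v>t\}\cap\dO$ has surface measure at most $C(c/t)^q$. Therefore
$$\int_\dO v^2\d s\le C\int_0^Ct\min\big(1,(c/t)^q\big)\d t\le C\rho_d(c).\qedhere$$
\end{proof}

\subsection{The representation formula}

\begin{theorem}\label{th.N}
Let $d\ge2$ and let $Q\subset\Omega$ be compact. There is $C=C(\Omega,\Gamma_D,\gamma,K,Q)$ such that, for every admittance $\ell$ carried by $K$ with $\capa(\ell)\le\frac12$ and every $f\in L^\infty(\Omega)$, the potential $u=G_{k_0+\ell}f$ satisfies
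$$\sup_{x\in Q}\Big|u(x)-u_0(x)+\frac12\int_K\gamma(y)u_0(y)N(x,y)\d\lambda(y)\Big|\le C\|f\|_{L^\infty}\,\rho_d(\capa(\ell)).$$
\end{theorem}

\begin{proof}
We may assume $0\le f\le1$. Subtracting the equations for $u$ and $u_0$ gives $\langle\Lambda r,\phi\rangle=-\int u\phi\d\ell$ for all $\phi\in H^{1/2}(\dO)\cap L^2(\ell)$ supported in $\Gamma_N$. Let $\psi=\eta N(x,\cdot)$, which is bounded in $C^\infty(\dO)$ for $x\in Q$. Take $\phi=\psi(1-p)$ here, and $\phi=\gamma\psi u$ in \eqref{eq.ELp}. The two integrals against $\ell$ are the same, so
$$\langle\Lambda r,\psi(1-p)\rangle=-\tfrac12\langle Sp,\gamma\psi u\rangle .$$
Since $u=u_0+r$ and $\langle\Lambda r,\psi\rangle=r(x)$, this reads
$$r(x)+\frac12\int_K\gamma\psi u_0\d\lambda=\langle\Lambda r,\psi p\rangle-\tfrac12\langle Sp,\gamma\psi r\rangle .$$
Lemmas \ref{lem.comm} and \ref{lem.N} bound the right-hand side by $C\rho_d(\capa(\ell))$.
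\end{proof}

\section{A sharp formula for perturbations of the Dirichlet region}\label{sec.D}

\noindent Now $K$ is a compact subset of $\Gamma_D$, and $\eta$ is smooth, equals $1$ near $K$, and has trace supported in $\Gamma_D$. We consider admittances $k=\infty_{\Gamma_D\setminus K}+\ell$, where $\ell$ is zero or an admittance carried by $K$. Thus $k\le k_0$. Set
$$J=\{\phi\in H^{1/2}(\dO)\cap L^2(\ell):\phi=0\text{ on }\dO\setminus K\},\qquad B(\phi,\phi')=\langle T\phi,\phi'\rangle+\frac12\int_K\phi\phi'\gamma^{-1}\d\ell .$$
Define $j\in J$ and the number $e=e(\ell)$ by
\begin{equation}\label{eq.j}
B(j,\phi)=\int_K\phi\d s\quad\text{for all }\phi\in J,\qquad e=\int_Kj\d s=B(j,j)=\max_{\phi\in J}\Big\{2\int_K\phi\d s-B(\phi,\phi)\Big\}.
\end{equation}
A Neumann condition on an open Lipschitz set $\omega\subset K$ corresponds to $\ell=\infty_{K\setminus\overline\omega}$. Then $j$ is the jump across $\omega$ (interior minus exterior trace) of the solution to $-\Delta z+z=0$ in $\R^d\setminus\overline\omega$, $\partial_nz=1$ on $\omega$. A Robin condition is obtained by adding $m1_\omega\d s$ to $\ell$.

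\subsection{Preliminary estimates}

Taking the modulus does not increase the Gagliardo norm of $H^{1/2}(\dO)$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.L1}
\|\phi\|_{L^1(\dO)}=B(j,|\phi|)\le Ce^{1/2}B(\phi,\phi)^{1/2},\qquad\phi\in J .
\end{equation}
We also use Nash's inequality on the $(d-1)$-dimensional manifold $\dO$:
\begin{equation}\label{eq.nash}
\|\phi\|_{L^2}^2\le C\|\phi\|_{L^1}^{2/d}\,\|\phi\|_{H^{1/2}}^{2-2/d}.
\end{equation}
In a chart, it follows by optimizing in $R$ the Fourier bound $\|\phi\|^2_{L^2}\le CR^{d-1}\|\phi\|^2_{L^1}+CR^{-1}\|\phi\|^2_{H^{1/2}}$.

\begin{lemma}\label{lem.D}
There is $e_0>0$, independent of $\ell$, with the following property. If $e\le e_0$, $0\le f\le1$ and $r=G_kf-u_0$, then
\begin{equation}\label{eq.rD}
a_k(r,\phi)=-\int_K\gamma\,\partial_nu_0\,\phi\d s\quad(\phi\in V_k),\qquad r(x)=-\int_K\gamma\,\partial_nN(x,\cdot)\,r\d s\quad(x\in\Omega),
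\end{equation}
and $\|r\|^2_{L^2(\dO)}+\|j\|^2_{L^2(\dO)}\le Ce^{1+1/d}$.
\end{lemma}

\begin{proof}
Let $g$ be bounded. The potential $v=G_{k_0}g$ is of class $C^1$ up to $\Gamma_D$, with $\|\partial_nv\|_{L^\infty(K)}\le C\|g\|_{L^\infty}$. For $\phi\in V_k$ we have $(1-\eta)\phi\in V_{k_0}$, so
$$\sigma_v(\phi)=\sigma_v(\eta\phi)=-\int_K\gamma\,\partial_nv\,\phi\d s .$$
The choice $g=f$ gives the first identity, because $a_k(r,\phi)=\sigma_{u_0}(\phi)$. In particular $a(r,v)=0$, so $\sigma_v(r)=\int gr$. This gives the second identity.

For $\phi\in V_k$, the trace of $\eta\phi$ lies in $J$. Combine \eqref{eq.L1} with $\|\phi\|_{H^1}\le C(\|\nabla\phi\|_{L^2}+\|\eta\phi\|_{L^1(\dO)})$. If $e_0$ is small, absorption gives
$$\|\phi\|_{H^1(\Omega)}\le Ca_k(\phi,\phi)^{1/2},\qquad\|\phi\|_{L^1(K)}\le Ce^{1/2}a_k(\phi,\phi)^{1/2}.$$
By \eqref{eq.rD}, $a_k(r,r)\le C\|r\|_{L^1(K)}$. Hence $\|r\|^2_{H^1(\Omega)}+\|r\|_{L^1(K)}\le Ce$. Since $r\ge0$, \eqref{eq.smoothstar} and \eqref{eq.rD} give $\|r\|_{L^1(\dO)}\le C\int f_0r\le Ce$. Also $\|j\|^2_{H^{1/2}}+\|j\|_{L^1}\le Ce$, by \eqref{eq.j} and \eqref{eq.L1}. We conclude with \eqref{eq.nash}.
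\end{proof}

\subsection{The representation formula}

\begin{theorem}\label{th.D}
Let $d\ge2$ and let $Q\subset\Omega$ be compact. There are $e_0,C>0$, depending only on $\Omega,\Gamma_D,\gamma,K,Q$, such that for every $k$ as above with $e(\ell)\le e_0$ and every $f\in L^\infty(\Omega)$, the potential $u=G_kf$ satisfies
$$\sup_{x\in Q}\Big|u(x)-u_0(x)-\frac12\int_K\gamma(y)\,\partial_nu_0(y)\,\partial_{n_y}N(x,y)\,j(y)\d s(y)\Big|\le C\|f\|_{L^\infty}\,e(\ell)^{1+1/d}.$$
\end{theorem}

\begin{proof}
We may assume $0\le f\le1$. Let $\psi=-\eta\,\partial_nN(x,\cdot)$, which is bounded in $C^\infty(\dO)$ for $x\in Q$. Test \eqref{eq.rD} with an extension of $\psi j$, and \eqref{eq.j} with $\gamma\psi r\in J$:
$$\langle\Lambda r,\psi j\rangle+\int_K\psi rj\d\ell=-\int_K\gamma\,\partial_nu_0\,\psi j\d s,\qquad2\langle Tj,\gamma\psi r\rangle+\int_K\psi rj\d\ell=2\int_K\gamma\psi r\d s=2r(x).$$
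Subtraction gives
$$2r(x)-\int_K\gamma\,\partial_nu_0\,\partial_nN(x,\cdot)\,j\d s=2\langle Tj,\gamma\psi r\rangle-\langle\Lambda r,\psi j\rangle .$$
Lemmas \ref{lem.comm} and \ref{lem.D} bound the right-hand side by $Ce^{1+1/d}$.
\end{proof}

\subsection{Identification of the limiting measures}

The quantity $e(\omega)$ of \cite{BDV} involves a maximum over signs. We check that this makes no difference at our level of accuracy, and that $j$ is almost non-negative.

\begin{proposition}\label{prop.signs}
One has $\|j\|_{L^1}\le e+Ce^{1+1/d}$. If $\ell=\infty_{K\setminus\overline\omega}$ with $\omega\subset K$ open and Lipschitz, then also $e\le e(\omega)\le e+Ce^{1+1/d}$.
\end{proposition}

\begin{proof}
For a measurable function $\kappa$ with $|\kappa|\le1$, let $j_\kappa\in J$ solve $B(j_\kappa,\phi)=\int\kappa\phi\d s$ for all $\phi\in J$. Put $e_\kappa=B(j_\kappa,j_\kappa)\le\|j_\kappa\|_{L^1}$. By \eqref{eq.L1}, both $e_\kappa$ and $\|j_\kappa\|_{L^1}$ are at most $Ce$. So $\|j_\kappa\|^2_{L^2}\le Ce^{1+1/d}$ by \eqref{eq.nash}. The operator $T-\frac12\Lambda_i$ has order $0$, and taking the modulus does not increase the quadratic form of $\Lambda_i$. Hence $B(|j_\kappa|,|j_\kappa|)\le e_\kappa+Ce^{1+1/d}$. Inserting $|j_\kappa|$ in the maximum \eqref{eq.j} gives
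$$e_\kappa\le\|j_\kappa\|_{L^1}\le2\|j_\kappa\|_{L^1}-e_\kappa\le e+Ce^{1+1/d}.$$
Both claims follow, since $j_1=j$ and $e(\omega)$ is the maximum of $e_\kappa$ over the locally constant signs $\kappa$ on $\omega$.
\end{proof}

\begin{corollary}
Let $\mu$ be a measure supported in $K$ for which \eqref{eq.bdv1}, respectively \eqref{eq.bdv2}, holds along a sequence, with $f=1$. Then $\mu$ is the weak limit of
$$\frac{\lambda_\e}{2\capa(\omega_\e)},\qquad\text{respectively}\qquad\frac{j_\e\d s}{2e(\omega_\e)} .$$
In particular $\mu(\dO)=\frac12$, and $\mu$ does not depend on the partition $(\Gamma_D,\Gamma_N)$.
\end{corollary}

\begin{proof}
By the identity $\lambda(K)=\capa(\ell)$ and Proposition \ref{prop.signs}, these measures are bounded and their masses tend to $\frac12$. By Theorems \ref{th.N} and \ref{th.D}, any cluster point $\mu'$ gives the same leading term as $\mu$. In the first case, $\gamma u_0(\mu-\mu')$ thus annihilates $G_{k_0}g$ for all $g\in C_c^\infty(\Omega)$. In the second case, $\gamma\,\partial_nu_0(\mu-\mu')$ annihilates $\partial_nG_{k_0}g$. This extends to bounded $g$ by density in $L^q$, $q>d$, and $W^{2,q}$ estimates near $K$. Every smooth function compactly supported in $\Gamma_N$ is the trace of such a potential, and every smooth function compactly supported in $\Gamma_D$ is the normal derivative of one. By Hopf's lemma, $u_0$, respectively $\partial_nu_0$, does not vanish on $K$. Hence $\mu'=\mu$.
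\end{proof}

\section{Optimality of the remainders in the case of surfacic balls}\label{sec.opt}

\noindent The measures $\lambda$ and $j\d s$ do not depend on the normal derivative of $\gamma$. We show that its effect is as large as the remainders above.

Let $\Omega=\{1<|x|<2\}$, with outer sphere $\Gamma$ and inner sphere $\Gamma'$. Let $\omega_\e\subset\Gamma$ be the geodesic ball of radius $\e$ about a point $y_0$. Let $0\le f\in C_c^\infty(\Omega)$ be radial and non-zero, and let $Q=\supp f$. Put $t(x)=2-|x|$, $\gamma_1=1$ and $\gamma_2=1+t$. We consider two cases:
\begin{itemize}
\item[(N)] $\Gamma_N=\Gamma$, $\Gamma_D=\Gamma'$, and a Dirichlet condition is imposed on $\omega_\e$;
\item[(D)] $\Gamma_D=\Gamma$, $\Gamma_N=\Gamma'$, and a Neumann condition is imposed on $\omega_\e$.
\end{itemize}
Let $R_i(\e)$ be the left-hand side of the estimate of Theorem \ref{th.N} in case (N), or of Theorem \ref{th.D} in case (D), for the conductivity $\gamma_i$.

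\begin{theorem}\label{th.opt}
For every $d\ge2$ there is $c>0$ such that, for all small $\e$,
$$R_1(\e)+R_2(\e)\ge c\,\rho_d(\capa(\omega_\e))\quad\text{in case (N)},\qquad R_1(\e)+R_2(\e)\ge c\,e^{1+1/d}\quad\text{in case (D)}.$$
\end{theorem}

\begin{proof}
It is classical that $\capa(\omega_\e)\to0$, and that $\capa(\omega_\e)\asymp\e^{d-2}$ for $d\ge3$. Moreover $e\asymp\e^d$. The lower bound follows by inserting a rescaled bump in \eqref{eq.j}, and the upper bound from $e^2\le|\omega_\e|\,\|j\|^2_{L^2}\le C\e^{d-1}e^{1+1/d}$.

\smallskip\noindent\emph{Step 1. We reduce the claim to a comparison of energies.} In cases (N) and (D) respectively, put
\begin{align*}
I_i&=\min\Big\{\int_\Omega\gamma_i|\nabla v|^2:\ v=1\text{ on }\omega_\e,\ v=0\text{ on }\Gamma'\Big\},&I&=\tfrac12\capa(\omega_\e),\\
I_i&=\max\Big\{2\int_\Gamma v-\int_\Omega\gamma_i|\nabla v|^2:\ v=0\text{ on }\Gamma\setminus\overline{\omega_\e}\Big\},&I&=\tfrac12e .
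\end{align*}
By radial symmetry, $u_0$ in case (N), or $-\partial_nu_0$ in case (D), equals a constant $c_i>0$ on $\Gamma$. The extremal function is $|u-u_0|/c_i$, and $\int f|u-u_0|=c_i^2I_i$. Integrating the representation formulas against $f$ gives $|I_i-I|\le CR_i(\e)$. In particular $I_2\ge I/2$ for small $\e$. Let $v$ be the extremal function for $I_2$. Using it as a competitor for $I_1$, we get
\begin{equation}\label{eq.opt1}
\int_\Omega t|\nabla v|^2\le|I_1-I_2|\le C\big(R_1(\e)+R_2(\e)\big).
\end{equation}

\noindent\emph{Step 2. We show that $\|v\|^2_{L^2(\Gamma)}\le C\int_\Omega t|\nabla v|^2$.} Let $L=-\dv(\gamma_2\nabla\,\cdot\,)$. Choose a smooth radial $\chi\ge0$ that vanishes on $\Gamma$ and near $\Gamma'$, with $\partial_n\chi=-1$ on $\Gamma$ and $L\chi=0$ for $|x|\ge\frac32$. Then $\chi\le Ct$. For any constant $m$, Green's formula and $Lv=0$ give
$$\int_\Gamma(v-m)^2\d s=2\int_\Omega\gamma_2\chi|\nabla v|^2+\int_\Omega(v-m)^2L\chi .$$
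Take $m=0$ in case (N), where $v=0$ on $\Gamma'$. In case (D), let $m$ be the mean of $v$ over $\{1<|x|<\frac32\}$. Poincar\'e's inequality on this shell bounds the right-hand side by $C\int t|\nabla v|^2$. In case (D), $v$ vanishes on at least half of $\Gamma$, so $\int_\Gamma v^2\le2\int_\Gamma(v-m)^2$. This proves the claim in both cases.

\smallskip\noindent\emph{Step 3. We bound $\|v\|_{L^2(\Gamma)}$ from below.} In case (D), $\int_\Gamma v=I_2$. Hence $\|v\|^2_{L^2(\Gamma)}\ge I_2^2/|\omega_\e|\ge c\,e^{1+1/d}$.

In case (N), the proof of Lemma \ref{lem.N} gives $v=\int N(\cdot,y)\d\sigma(y)$, where $\sigma\ge0$ is carried by $\overline{\omega_\e}$ and has mass $I_2$. On $\Gamma\times\Gamma$ we have $N(x,y)\ge c|x-y|^{2-d}$. Near the diagonal this follows by reflection from the classical lower bound for Green functions \cite{LSW}, and elsewhere from positivity and continuity. So $v(x)\ge c\capa(\omega_\e)|x-y_0|^{2-d}$ for $x\in\Gamma$ with $|x-y_0|\ge2\e$, and
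$$\|v\|^2_{L^2(\Gamma)}\ge c\capa(\omega_\e)^2\int_{2\e}^1s^{2-d}\d s\ge c\,\rho_d(\capa(\omega_\e)).$$
Together with Step 2 and \eqref{eq.opt1}, this proves the theorem.
\end{proof}

For $d=3$, the logarithm in $\rho_3$ has the same order as the known curvature correction for a circular window \cite{SSH,AKKL}.

\begin{remark}
Suppose that a Neumann condition is imposed on a flat disk $\omega_\e\subset\Gamma_D$ of radius $\e$. On $J$, the form of $T$ is then that of $\frac12(1-\Delta')^{1/2}$, where $\Delta'$ is the Laplacian of $\R^{d-1}$. By scaling, it equals the form of $\frac12(-\Delta')^{1/2}$ up to a factor $1+O(\e)$. In the disk, $(-\Delta')^{1/2}(\e^2-|y|^2)_+^{1/2}$ equals $1$ if $d=2$ and $\pi/2$ if $d=3$; see \cite{Ge}. Therefore $\frac12e\sim\frac\pi2\e^2$ for $d=2$, and $\frac12e\sim\frac43\e^3$ for $d=3$. The first value agrees with \cite[Theorem 6.1]{BDV}. The second shows that the constant $a_3=\frac13$ in the preprint version of that theorem should read $\frac43$.
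\end{remark}

\section{Conclusion and future directions}\label{sec.concl}

\noindent The first-order effect of a change of boundary condition has one form in every dimension, with no smoothness or separation hypothesis, and with a uniform remainder of power type. In the setting of \cite{BDV,BDM}, the leading term is given by a free-space problem, and the order of the resulting error is now known. Two questions are left open.
\begin{itemize}
\item The exponent $\theta$ of Theorem \ref{th.main} comes from Harnack constants, and we do not claim that it is optimal. The best exponent for smooth data and sets that meet $\Sigma$ remains to be found.
\item Section \ref{sec.gen} relies on the maximum principle, so systems such as linear elasticity need a different argument.
\end{itemize}

\appendix
\section{A boundary Harnack principle that is uniform in the admittance}\label{app}

\noindent We prove Proposition \ref{prop.bhp}. The scheme is the one De Silva and Savin \cite{DS} devised for Dirichlet conditions. We only add the observation that the boundary condition enters through \eqref{eq.moser} alone, which holds for every admittance. Related results for mixed and Robin problems can be found in \cite{GS,DDEMM}.

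Enlarge $Q$ so that it contains $\supp f_0$, and choose a connected open set $Q'$ with $Q\subset Q'\Subset\Omega$. Let $\mathcal V$ be the linear space of potentials $G_{k_0}g$ with $g\in L^2(\Omega)$ supported in $Q$. Harnack's inequality for $N(\cdot,y)$ in $Q'$ gives $N(x,y)\le Ch(y)$ for $x\in Q$ and $y\notin\overline{Q'}$. Hence
\begin{equation}\label{eq.quot}
|G_{k_0}g|\le C\|g\|_{L^1}\,h\quad\text{in }\Omega\setminus\overline{Q'} .
\end{equation}
Cover $\dO$ by finitely many bi-Lipschitz charts that avoid $\overline{Q'}$ and in which $\Omega$ becomes $\{x_d>0\}$. The operator keeps its form, with controlled ellipticity. For $y$ on the flat boundary, let $D_R(y)=\{|x'-y'|<R,\ 0<x_d<R\}$ and $P_R=y+\frac R2e_d$. All cylinders below lie in one chart.

Let $v\in\mathcal V$. By Lemma \ref{lem.basic}(i) applied to $\pm v$, the even reflections of $v^\pm$ are subsolutions of the reflected equation. The local maximum principle \cite[Theorem 4.1]{HL} then gives, for every $q>0$,
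\begin{equation}\label{eq.moser}
\sup_{D_{R/2}(y)}v^\pm\le C_q\Big(R^{-d}\int_{D_R(y)}(v^\pm)^q\Big)^{1/q},
\end{equation}
with $C_q$ independent of $k_0$.

\smallskip\noindent\emph{Step 1. If $v\in\mathcal V$ is positive in $D_{8R}(y)$, then $v\le C_1v(P_R)$ in $D_{2R}(y)$.} Harnack chains give $v(x)\le C(R/x_d)^bv(P_R)$ in $D_{4R}(y)$, for some $b>0$. Apply \eqref{eq.moser} on $D_{4R}(y)$ with $q=1/(2b)$.

\smallskip\noindent\emph{Step 2. There are $H>1$ and $\delta\in(0,\frac18)$ with the following property. If $v\in\mathcal V$ and $t>0$ satisfy}
\begin{equation}\label{eq.P}
v\ge-t\ \text{ in }D_R(y),\qquad v\ge Ht\ \text{ in }D_R(y)\cap\{x_d\ge\delta R\},
\end{equation}
\emph{then $v(y+se_d)>0$ for $0<s<R$.} By iteration, it suffices to prove \eqref{eq.P} with $(R/2,t/H)$ in place of $(R,t)$. Let $x\in D_{R/2}(y)$ with $\delta R/2\le x_d\le\delta R$. Harnack's inequality for the non-negative solution $v+t$ gives
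$$(v+t)(x)\ge c_0\,(v+t)(x',2x_d)\ge c_0Ht,$$
where $c_0\in(0,1)$ does not depend on $\delta$. With $H=2/c_0$ we get $v\ge t$ in $D_{R/2}(y)\cap\{x_d\ge\delta R/2\}$, which is the second condition. Next, $v^-\le t$ in $D_R(y)$, and $v^-=0$ there for $x_d\ge\delta R$. So \eqref{eq.moser} with $q=2$ gives $v^-\le C\delta^{1/2}t$ in $D_{R/2}(y)$. This is at most $t/H$ once $\delta$ is small.

\smallskip\noindent\emph{Step 3. If $v_1,v_2\in\mathcal V$ are positive in $D_{8R}(y)$ and equal $1$ at $P_R$, then $v_2\le C_2v_1$ in $D_R(y)$.} In $D_{2R}(y)$ we have $v_2\le C_1$ by Step 1, and $v_1\ge c$ where $x_d\ge\delta R$ by Harnack's inequality. For $C_2$ large, $C_2v_1-v_2$ thus satisfies \eqref{eq.P} with $t=C_1$ in every cylinder $D_R(\tilde y)$ with $|\tilde y-y|<R$. Step 2 gives the claim.

\smallskip\noindent\emph{Step 4. Conclusion.} Let $v=G_{k_0}g\in\mathcal V$. Let $m_-$ and $m_+$ be the infimum and supremum of $v/h$ over $D_{8R}(y)$, which are finite by \eqref{eq.quot}. Each of $v-m_-h$ and $m_+h-v$ belongs to $\mathcal V$, and is either positive or identically zero in $D_{8R}(y)$. Comparing them with $h$ by Step 3 gives, in $D_R(y)$,
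$$\frac vh-m_-\ge\frac1{C_2}\Big(\frac vh(P_R)-m_-\Big),\qquad m_+-\frac vh\ge\frac1{C_2}\Big(m_+-\frac vh(P_R)\Big).$$
Hence the oscillation of $v/h$ over $D_R(y)$ is at most $(1-C_2^{-1})(m_+-m_-)$. Iterating and using \eqref{eq.quot}, we obtain
$$\osc_{D_R(y)}\frac vh\le CR^\nu\|g\|_{L^1},$$
where $\nu\in(0,1)$ depends only on $C_2$. Apply this with a slightly larger compact set, and let $g$ approximate the Dirac mass at $x\in Q$. The oscillation of $N(x,\cdot)/h$ over $D_R(y)$ is then at most $CR^\nu$, uniformly in $x\in Q$, in $y$ and in $k_0$. Together with \eqref{eq.quot}, this gives the existence of $M$, the uniform convergence, and the H\"older bound. \qed

\end{document}
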